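\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\finproof}{\hfill$\square$\bigskip}

\begin{document}

\title{A Short Proof of the Almost Sure Central Limit Theorem\\
with a Rate in the Kantorovich Distance\\
for Expanding Maps of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the almost sure central limit theorem of Chazottes
and Collet for piecewise expanding maps, including their estimate of the
speed of convergence in the Kantorovich distance. From the dynamics we use
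only the spectral gap of the transfer operator and the lower bound on the
invariant density. One Taylor expansion shows that the logarithmic sums are
martingales up to a bounded error, and two test functions then control the
distance. The argument allows observables of bounded variation and improves
the almost sure rate from $(\log\log n)^{1/2}(\log n)^{-1/3}$ to
$(\log\log n)^{3/4}(\log n)^{-1/2}$. A reflection gives the same results for
maxima of partial sums.
\end{abstract}

\section{Introduction and results}

The almost sure central limit theorem recovers the Gaussian law from a single
realization of a random walk $(S_k)$. It goes back to Brosamler \cite{br},
Schatte \cite{sc} and Fisher; see also \cite{LP}. For i.i.d.\ centered steps
of variance $\sigma^2$, it says that the random measures
\begin{equation}\label{emp}
\mathcal{E}_n=\frac1{D_n}\sum_{k=1}^n\frac1k\,\delta_{S_k/\sqrt k}\;,
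\qquad D_n=\sum_{k=1}^n\frac1k\;,
\end{equation}
converge weakly to $\mathcal{N}(0,\sigma^2)$ with probability one.

Chazottes and Collet \cite[Theorem 1.1]{CC} proved this for Birkhoff sums of
expanding maps of the interval, in the Kantorovich distance and with a rate.
Their proof rests on two substantial results: the exponential inequality for
separately Lipschitz functions of Collet, Mart\'{\i}nez and Schmitt
\cite{cms}, and the Berry--Esseen theorem of Broise \cite{broise}. These are
combined through a truncation, a finite net of Lipschitz functions and
Pisier's inequality. Chazottes, Collet and Schmitt \cite{CCS} later deduced
convergence in the same distance from a variance inequality and the central
limit theorem. Chazottes and Gou\"ezel \cite{CG} obtained weak convergence by
several methods, one of which uses reverse martingales. These later theorems
carry no rate, and we know of no proof of the rate other than the original
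one. The proof given here needs neither of the two results above, no net, and
not even the central limit theorem.

The maps are those of \cite{CC}. Thus $f:[0,1]\to[0,1]$ is topologically
mixing, it has finitely many monotone branches, each of class $C^2$ up to the
endpoints, and $\inf|(f^q)'|>1$ for some $q$. We write $d\mu=h\,dx$ for its
absolutely continuous invariant probability, and $\PP$, $\EE$ for probability
and expectation under $\mu$. Let $\mathcal{L}$ consist of the $1$-Lipschitz
functions $g:\RR\to\RR$ with $g(0)=0$. The Kantorovich distance is
$$
\kappa(\nu_1,\nu_2)=\sup_{g\in\mathcal{L}}\int g\,d(\nu_1-\nu_2)\;.
$$

\begin{theorem}\label{t1}
Let $u$ be a function of bounded variation with $\EE(u)=0$ and
$$
\sigma^2=\EE(u^2)+2\sum_{j=1}^\infty\EE(u\cdot u\circ f^j)\neq0\;.
$$
Put $S_k=\sum_{j=1}^k u\circ f^j$, define $\mathcal{E}_n$ by \eqref{emp}, and
let $\kappa_n=\kappa(\mathcal{E}_n,\mathcal{N}(0,\sigma^2))$. There are
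constants $C,c,C_0>0$ such that, for all $m\ge3$ and $t>0$,
\begin{equation}\label{block}
\PP\left(\max_{m\le n\le2m}\kappa_n>
t\,\frac{(\log\log m)^{1/4}}{(\log m)^{1/2}}\right)\le Ce^{-ct^2}\;,
\end{equation}
and, for all $n>3$,
\begin{equation}\label{cc}
\PP\left(\sup_{j>n}\frac{(\log j)^{1/3}\,\kappa_j}{\sqrt{\log\log j}}>1\right)
\le Ce^{-C_0(\log n)^{1/3}}\;.
\end{equation}
Lebesgue almost surely, $\kappa_n\to0$ and in fact
\begin{equation}\label{as}
\kappa_n=\cO\big((\log\log n)^{3/4}(\log n)^{-1/2}\big)\;.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{CC} consists of \eqref{cc} and the almost sure
convergence, for Lipschitz $u$. The next statement contains Theorem 1.2 of
\cite{CC}, which was proved there without a rate, by means of the almost sure
invariance principle.

\begin{theorem}\label{t2}
Theorem \ref{t1} remains true when $S_k$ is replaced by
$S_k^*=\max_{1\le i\le k}S_i$ in \eqref{emp}, and $\mathcal{N}(0,\sigma^2)$ by
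its image under $x\mapsto|x|$.
\end{theorem}

\noindent{\bf Remarks}.

\noindent 1. The ingredients of the proof are known. Lemma \ref{gordin} is
Gordin's decomposition \cite{gordin} applied twice; the second application is
a form of the secondary decomposition of Korepanov, Kosloff and Melbourne
\cite{KKM}. Lemma \ref{azuma} is Azuma's inequality in Hilbert space, in the
form given by Pinelis \cite{pinelis}. The expansion in Proposition \ref{key}
is Lindeberg's method with Gaussian smoothing, as used for martingales by
Bolthausen \cite{bolt}; see \cite{rollin,DMR} for its use with the Kantorovich
distance. In that method one takes expectations, and the martingale terms
disappear. Here we keep these terms and add them up with the weights $1/k$, so
that one computation bounds both the bias and the fluctuations.

\noindent 2. The closest precedent we know for Proposition \ref{key} is due to
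Honor\'e, Menozzi and Pag\`es \cite{HMP}, following Lamberton and Pag\`es
\cite{LaPa}. For independent variables and a fixed real test function, they
obtain deviation bounds in the almost sure central limit theorem by splitting
the average into a martingale and a remainder. Viewing a distribution function
as a vector of $L^2$ is the classical Cram\'er--von Mises device, and the
Cauchy--Schwarz inequality is applied to a Kantorovich distance in \cite{cms}.

\noindent 3. The Erd\"os--R\'enyi law of \cite{CC} is a separate result and is
not treated here.

\bigskip

Section \ref{main} contains the whole proof of Theorem \ref{t1}, and Section
\ref{maxima} adapts it to maxima. The appendix, which neither theorem needs,
recovers a deviation bound that \cite{CC} records as a by-product. The positive
constants $C$ and $c$ may change from line to line. Like the constants implied
by $\cO$ in the proofs, they depend only on $f$ and $u$.

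\section{Almost sure convergence for observables of bounded variation}
\label{main}

Let $BV$ be the Banach algebra of functions of bounded variation on $[0,1]$,
and let $L\varphi(y)=\sum_{f(x)=y}\varphi(x)/|f'(x)|$. We quote two classical
facts, on which \cite{CC} also relies. First, $h\in BV$ and $\inf h>0$
\cite{ly,liverani,buzzi}. Second, there is $\rho<1$ such that for all
$\varphi\in BV$ with $\int\varphi\,dx=0$,
\begin{equation}\label{gap}
\|L^n\varphi\|_{BV}\le C\rho^n\|\varphi\|_{BV}\;;
\end{equation}
see \cite{hk,liverani}. Everything else is proved below.

The operator $P\varphi=L(h\varphi)/h$ is the adjoint in $L^2(\mu)$ of
composition with $f$. Hence $P(\varphi\circ f)=\varphi$. If $\cF_j$ is the
$\sigma$-algebra generated by $f^j$, then $\cF_j\supset\cF_{j+1}$ and
$$
\EE(\varphi\circ f^j\,|\,\cF_{j+1})=(P\varphi)\circ f^{j+1}\;.
$$

\begin{lemma}\label{gordin}
There are bounded functions $\chi$ and $w\ge0$ such that
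$v=u+\chi-\chi\circ f$ satisfies
$$
Pv=0\qquad\text{and}\qquad P(v^2-\sigma^2+w-w\circ f)=0\;.
$$
\end{lemma}

\proof
Let $\varphi\in BV$ with $\EE(\varphi)=0$. Since $h$ and $1/h$ are in $BV$, the
series $\hat\varphi=\sum_{n\ge1}P^n\varphi$ converges in $BV$ by \eqref{gap},
and $P(\varphi+\hat\varphi-\hat\varphi\circ f)=0$. Take $\chi=\hat u$. Then
$Pv=0$, so $v$ is orthogonal to $\chi\circ f$ and
$$
\EE(v^2)=\EE\big((u+\chi)^2\big)-\EE(\chi^2)=\EE(u^2)+2\EE(u\chi)=\sigma^2\;.
$$
Also $v\in BV$, because $f$ has finitely many monotone branches. We may
therefore take $\varphi=v^2-\sigma^2$ and
$w=\hat\varphi+\|\hat\varphi\|_\infty$.
\finproof

In what follows $\HH$ is a real separable Hilbert space. Only $\RR$ and
$L^2(\RR)$ will be needed.

\begin{lemma}\label{azuma}
For $1\le j\le n$, let $\xi_j$ be an $\cF_j$-measurable random vector of $\HH$
with $\EE(\xi_j|\cF_{j+1})=0$ and $\|\xi_j\|\le b_j$, where $b_j>0$ is a
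constant. Put $B=\sum_j b_j^2$. Then for all $s>0$
$$
\PP\big(\|\xi_1+\dots+\xi_n\|>s\big)\le2e^{-s^2/(2B)}\;.
$$
\end{lemma}

\proof
Let $y=\xi_{j+1}+\dots+\xi_n$ and $r=\|y\|$. We have
$\|y+\xi_j\|^2\le r^2+b_j^2+2\langle y,\xi_j\rangle$. The right side lies in
$[(r-b_j)^2,(r+b_j)^2]$, and its conditional mean given $\cF_{j+1}$ is the
midpoint of this interval. The function $x\mapsto\cosh(\lambda\sqrt x)$ is
increasing and convex on $[0,\infty)$, as its power series shows. Therefore
$$
\EE\big(\cosh(\lambda\|y+\xi_j\|)\,\big|\,\cF_{j+1}\big)
\le\frac{\cosh\lambda(r-b_j)+\cosh\lambda(r+b_j)}2
=\cosh(\lambda r)\cosh(\lambda b_j)\;.
$$
By iteration, $\EE\cosh(\lambda\|\sum_j\xi_j\|)\le e^{\lambda^2B/2}$. Apply
Markov's inequality with $\lambda=s/B$.
\finproof

Dividing $u$ by $\sigma$ only changes the constant $c$ in \eqref{block}, so we
assume $\sigma=1$ until \eqref{block} is proved. Write
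$\gamma=\mathcal{N}(0,1)$ and
$$
T_n(g)=\sum_{k=1}^n\frac1k\left(g\Big(\frac{S_k}{\sqrt k}\Big)
-\int g\,d\gamma\right),\qquad\text{so that}\qquad
D_n\kappa_n=\sup_{g\in\mathcal{L}}T_n(g)\;.
$$

\begin{proposition}\label{key}
Let $\alpha\in\{\frac12,1\}$, and let $g:\RR\to\HH$ satisfy
$\|g(x)-g(y)\|\le|x-y|^\alpha$ for all $x,y$. Then for all $n\ge1$ and $t>0$
$$
\PP\big(\|T_n(g)\|>t\sqrt{D_n}\,\big)\le Ce^{-ct^2}\;.
$$
\end{proposition}

\proof
Put $v_j=v\circ f^j$, $\tau_j=j+w\circ f^j$ and $\theta_j=\tau_j-\tau_{j+1}$.
These variables are $\cF_j$-measurable, $v_j$ and $\theta_j$ are uniformly
bounded, and Lemma \ref{gordin} says that
\begin{equation}\label{mart}
\EE(v_j\,|\,\cF_{j+1})=0\;,\qquad\EE(v_j^2+\theta_j\,|\,\cF_{j+1})=0\;.
\end{equation}
Fix $k$, let $p_\tau$ be the density of $\mathcal{N}(0,\tau)$, and set
$$
H(x,\tau)=\int g\Big(\frac{x+\sqrt\tau\,z}{\sqrt k}\Big)\,d\gamma(z)
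=\int g\Big(\frac y{\sqrt k}\Big)\,p_\tau(x-y)\,dy\;.
$$
This function is smooth for $\tau>0$ and solves the heat equation
$\partial_\tau H=\frac12\partial_x^2H$. The derivatives of $p_\tau$ have
integral zero, so for $1\le r\le6$
\begin{equation}\label{heat}
\|\partial_x^rH(x,\tau)\|\le k^{-\alpha/2}\int|y|^\alpha\,|p_\tau^{(r)}(y)|\,dy
\le Ck^{-\alpha/2}\,\tau^{(\alpha-r)/2}\;.
\end{equation}

For $1\le j\le k+1$ let
$$
R_j=v_j+\dots+v_k\quad(R_{k+1}=0)\;,\qquad Y_j=H(R_j,\tau_j)\;.
$$
The quantities $R_1-S_k$, $\tau_1$ and $\sqrt{\tau_{k+1}}-\sqrt k$ are
uniformly bounded. By the H\"older condition on $g$,
\begin{equation}\label{ends}
Y_1=g\Big(\frac{S_k}{\sqrt k}\Big)+\cO(k^{-\alpha/2})\;,\qquad
Y_{k+1}=\int g\,d\gamma+\cO(k^{-\alpha/2})\;.
\end{equation}
Now expand $Y_j=H(R_{j+1}+v_j,\tau_{j+1}+\theta_j)$ to second order at the
point $(R_{j+1},\tau_{j+1})$. Along the segment involved, $\tau\ge j$. By the
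heat equation, $\partial_x\partial_\tau H$, $\partial_\tau^2H$ and all
derivatives of order three are constant multiples of some $\partial_x^rH$ with
$3\le r\le6$. Thus \eqref{heat} gives
\begin{equation}\label{taylor}
Y_j-Y_{j+1}=\xi_{j,k}+\cO(k^{-\alpha/2}j^{-1})\;,
\end{equation}
where
$$
\xi_{j,k}=v_j\,\partial_xH(R_{j+1},\tau_{j+1})
+\tfrac12(v_j^2+\theta_j)\,\partial_x^2H(R_{j+1},\tau_{j+1})\;.
$$
The vector $\xi_{j,k}$ is $\cF_j$-measurable. Since $(R_{j+1},\tau_{j+1})$ is
$\cF_{j+1}$-measurable, \eqref{mart} and \eqref{heat} yield
$$
\EE(\xi_{j,k}\,|\,\cF_{j+1})=0\;,\qquad
\|\xi_{j,k}\|\le Ck^{-\alpha/2}j^{(\alpha-1)/2}\;.
$$

Sum \eqref{taylor} over $j\le k$, use \eqref{ends}, divide by $k$ and sum over
$k\le n$. As $\sum_k k^{-1-\alpha/2}D_k<\infty$, we obtain
$$
T_n(g)=\sum_{j=1}^n\xi_j+\cO(1)\;,\qquad\text{where}\qquad
\xi_j=\sum_{k=j}^n\frac{\xi_{j,k}}k\;.
$$
Moreover
$$
\|\xi_j\|\le Cj^{(\alpha-1)/2}\sum_{k\ge j}k^{-1-\alpha/2}\le\frac C{\sqrt j}\;.
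$$
Lemma \ref{azuma} applies with $B\le CD_n$. Since $D_n\ge1$, the bounded error
only affects the constants.
\finproof

\noindent{\bf Proof of Theorem \ref{t1}}.
We use the proposition for two functions,
$$
g_1(y)=|y|\in\RR\;,\qquad
g_2(y)={\bf 1}_{(-\infty,y)}-{\bf 1}_{(-\infty,0)}\in L^2(\RR)\;,
$$
with $\alpha=1$ and $\alpha=\frac12$ respectively. Let
$G_m(x)=D_m\,(\mathcal{E}_m-\gamma)\big((x,\infty)\big)$. Fubini's theorem gives
$T_m(g_2)=G_m$, and $T_m(g)=\int g'G_m\,dx$ for $g\in\mathcal{L}$. In particular
$$
D_m\kappa_m=\int|G_m|\,dx\;,\qquad T_m(g_1)=\int\sgn(x)\,G_m(x)\,dx\;.
$$
The difference between these two integrals is twice the integral of the
negative part of $\sgn(x)G_m(x)$. This negative part is at most $|G_m(x)|$.
Because $\mathcal{E}_m$ is a probability measure, it is also at most
$D_m\,\gamma\{z:|z|\ge|x|\}\le D_me^{-x^2/2}$. Let $m\ge3$ and
$A=\sqrt{2\log D_m}\ge1$. Using the first bound on $[-A,A]$ and the second
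outside, we get
\begin{equation}\label{cut}
D_m\kappa_m\le T_m(g_1)+2\int_{-A}^A|G_m|\,dx+4\;.
\end{equation}

Next let $m\le n\le2m$. Every $g\in\mathcal{L}$ satisfies $|g|\le g_1$, and
$\int g_1\,d\gamma\le1$, so
$$
T_n(g)-T_m(g)\le\sum_{k=m+1}^{2m}\frac1k
\left(\frac{|S_k|}{\sqrt k}+\int g_1\,d\gamma\right)
\le T_{2m}(g_1)-T_m(g_1)+2\;.
$$
Add this to \eqref{cut}, take the supremum over $g$, and apply the
Cauchy--Schwarz inequality on $[-A,A]$. The result is the pointwise bound
$$
\max_{m\le n\le2m}D_n\kappa_n\le
T_{2m}(g_1)+4(\log D_m)^{1/4}\,\|T_m(g_2)\|+6\;.
$$
By Proposition \ref{key}, for $t\ge1$ the right side is at most
$Ct(\log D_m)^{1/4}\sqrt{D_m}$ outside an event of probability at most
$Ce^{-ct^2}$. Since $D_n\ge D_m$ and $\log m\le D_m\le1+\log m$, this proves
\eqref{block} after a change of constants.

The other assertions follow from \eqref{block} with $m=2^\ell$, $\ell\ge2$, for
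any value of $\sigma$. If $m\le j\le2m$, then
$$
\frac{\sqrt{\log\log j}}{(\log j)^{1/3}}\ge
c\,\ell^{1/6}\,\frac{(\log\log m)^{1/4}}{(\log m)^{1/2}}\;.
$$
Hence the probability in \eqref{cc} is at most
$$
\sum_{\ell\ge\lfloor\log_2n\rfloor}Ce^{-c\ell^{1/3}}\le Ce^{-C_0(\log n)^{1/3}}\;.
$$
Finally, take $t=K\sqrt{\log\ell}$ in \eqref{block} with $cK^2>1$. The
Borel--Cantelli lemma gives \eqref{as} $\mu$-almost surely, and so Lebesgue
almost surely because $h>0$.
\finproof

\noindent{\bf Remark}. The power of $\log m$ in \eqref{block} cannot be
improved. For $g(x)=x$ we have
$T_n(g)=\sum_{j\le n}v_j\sum_{k=j}^nk^{-3/2}+\cO(1)$. The $v_j$ are orthogonal,
and the inner sum is at least $c/\sqrt j$ when $j\le n/2$. Hence
$\EE(\kappa_n^2)\ge c/\log n$ for large $n$. We do not claim that the power of
$\log\log m$ is optimal.

\section{Proof of Theorem \ref{t2}}\label{maxima}

Again let $\sigma=1$. Let $\gamma^*$ be the image of $\gamma$ under
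$x\mapsto|x|$, and define $T_n(g)$ with $S_k^*$ and $\gamma^*$ in place of $S_k$
and $\gamma$. In deducing Theorem \ref{t1} from Proposition \ref{key}, we used
the limit law only through the distribution of $|z|$, which is the same for
$\gamma$ and $\gamma^*$. It is therefore enough to prove the proposition for
the new $T_n$.

In its proof, change the definitions of $H$ and $R_j$ to
$$
H(x,\tau)=\int g\Big(\frac{|x+\sqrt\tau\,z|}{\sqrt k}\Big)\,d\gamma(z)\;,
\qquad R_{k+1}=0\;,\quad R_j=|R_{j+1}+v_j|\;.
$$
The bound \eqref{heat} still holds, and $R_j$ is still $\cF_j$-measurable. As
$H$ is even in $x$, we still have $Y_j=H(R_{j+1}+v_j,\tau_{j+1}+\theta_j)$, so
\eqref{taylor} is unchanged. For the analogue of \eqref{ends}, it remains to
check that $R_1-S_k^*$ is uniformly bounded.

Let $Q_j=\max(0,\,v_j,\,v_j+v_{j+1},\,\dots,\,v_j+\dots+v_k)$ and $Q_{k+1}=0$.
Then $|Q_1-S_k^*|\le2\|\chi\|_\infty+\|u\|_\infty$, and Lindley's recursion
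$Q_j=\max(0,Q_{j+1}+v_j)$ holds. We claim that
$$
Q_j\le R_j\le Q_j+\|v\|_\infty\;,
$$
and argue by downward induction on $j$. The lower bound passes directly from
$j+1$ to $j$, and so does the upper bound when $R_{j+1}+v_j\ge0$. In the
remaining case $R_j\le-v_j\le\|v\|_\infty$. Taking $j=1$ completes the proof.
\finproof

\appendix
\section{Appendix: A deviation bound at a fixed time}

The following estimate appears in \cite{CC} just after Theorem 1.1. We obtain
it by replacing the Cauchy--Schwarz step with a union bound over signs, a
reduced form of the net used there.

\begin{lemma}
In the setting of Theorem \ref{t1}, for all $n>3$ and $t>0$,
$$
\PP\left(\kappa_n>t+C\,\frac{(\log\log n)^{1/2}}{(\log n)^{1/3}}\right)
\le e^{-ct^2D_n}\;.
$$
\end{lemma}

\proof
Assume $\sigma=1$. Let $A=\sqrt{2\log D_n}$ and cut $[-A,A]$ into
$N=\lceil D_n^{1/3}\rceil$ equal intervals $I$. The total variation of $G_n$ is
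at most $2D_n$, so
$$
\int_{-A}^A|G_n|\,dx\le\sum_I\Big|\int_IG_n\,dx\Big|+\frac{4AD_n}N\;.
$$
The sum on the right is the maximum of $T_n(g)$ over the $2^N$ functions
$g\in\mathcal{L}$ with slope $\pm1$ on each $I$ and slope $0$ outside $[-A,A]$.
Let $\Gamma$ consist of these functions and $g_1$. By \eqref{cut},
$$
D_n\kappa_n\le3\max_{g\in\Gamma}T_n(g)+8AD_n^{2/3}+4\;.
$$
If $K$ is a large enough constant, Proposition \ref{key} gives
$$
\PP\Big(\max_{g\in\Gamma}T_n(g)>\tfrac13tD_n+K\sqrt{ND_n}\Big)
\le C(2^N+1)\,e^{-cK^2N}e^{-ct^2D_n}\le e^{-ct^2D_n}\;.
$$
Since $\sqrt{ND_n}\le2D_n^{2/3}$, the lemma follows.
\finproof

\end{document}
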